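\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ak}{Ak}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Kr}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{A short proof of Wadsley's theorem on Euler characteristics of Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a compact $p$-adic Lie group with no element of order $p$, and let $M$ be a finitely generated module over its Iwasawa algebra $\Lambda_G=\Zp[[G]]$. The Euler characteristic
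\[ \chi(G,M)=\prod_{i\geqslant 0}|H_i(G,M)|^{(-1)^i} \]
is defined when every group $H_i(G,M)$ is finite. Our purpose is to give a short proof of the main theorem of \cite{Wad}, which extends two classical facts about $G=\Zp^d$.

\begin{thmA}[Wadsley] Let $G$ be as above.
\begin{enumerate}
\item $G$ is finite-by-nilpotent if and only if $\chi(G,M)$ is defined for every finitely generated $M$ with $H_0(G,M)$ finite.
\item If $G$ is finite-by-nilpotent, $M$ is pseudo-null and $\chi(G,M)$ is defined, then $\chi(G,M)=1$.
\end{enumerate}
\end{thmA}

We also prove its companion for the Akashi series of \cite{CSS}, whose definition is recalled in (\ref{pairs}).

\begin{thmB}[Wadsley] Let $G=H\rtimes\Gamma$ be a compact $p$-adic Lie group with $\Gamma\cong\Zp$.
\begin{enumerate}
\item $H$ is finite-by-nilpotent if and only if, for every finitely generated $\Lambda_G$-module $M$ such that $H_0(H,M)$ is $\Lambda_\Gamma$-torsion, all the $H_i(H,M)$ are $\Lambda_\Gamma$-torsion.
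\item If $G$ is finite-by-nilpotent with no element of order $p$, $M$ is pseudo-null and $\Ak_H(M)$ is defined, then $\Ak_H(M)=1$.
\end{enumerate}
\end{thmB}

The proofs in \cite{Wad} rest on Ardakov's theorem \cite[Theorem A]{Ard} that the augmentation ideal of a closed normal subgroup is localisable exactly when the subgroup is finite-by-nilpotent. That theorem gives both directions of (1). It is also needed for (2), where the argument passes to critical submodules and must know that their Akashi series are defined.

We avoid it by working only with \emph{quotients} of $M$, which obviously inherit the hypothesis on $H_0$. If $z\in G$ is central and $x=z-1$, then every factor of the chain
\[ M\supseteq xM\supseteq\dots\supseteq x^nM\supseteq 0 \]
is a quotient of $M$. For large $n$, $x$ is injective on the last factor, and it kills the others. A single induction (\ref{induction}) now shows that the homology is finite and that $\chi(G,M)$ is the order of a quotient of $H_0(G,M)$. Each step lowers Krull dimension, so this quotient is zero when $M$ is pseudo-null. For the converse (\ref{converse}) we test the hypothesis on one lattice and one ideal. Thus Theorem A needs neither localisation nor critical modules, and no $\Ext$ groups over different rings have to be compared.

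The same arguments prove Theorem B, apart from the forward implication of (1) when $H$ is finite-by-nilpotent but $G$ is not. That case is proved in Section \ref{last}, on which nothing else depends.

\subsection{Earlier work}

Induction over a central copy of $\Zp$, and the cancellation for modules on which it acts trivially, come from \cite[\S4.2]{Wad}, where the cancellation is traced to \cite[Corollary 12.2]{AW}. Discarding the kernel of a high power of $x$ is the classical way to show that multiplicities are non-negative; see \cite[Chapter 7]{Nor}.

For torsion-free nilpotent groups, the finiteness of the higher homology also follows from a proposition of Kato \cite[Proposition 4.2]{Kato}, as Lim shows in \cite[Proposition 2.3]{Lim}. Robinson's vanishing theorem \cite[Theorem A]{Rob76} is an older analogue for abstract nilpotent groups. These results do not give the value of $\chi$ or the converse.

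Section \ref{last} reproves the case of Ardakov's theorem that it needs, by adapting the mod $p$ argument of Ardakov and Brown \cite[\S3.4]{AB}, which in turn builds on work of Venjakob. We claim no new method there.

\section{Preliminaries}

\subsection{Notation}

Groups are compact $p$-adic Lie groups, and may have $p$-torsion unless we say otherwise. Subgroups are closed, and $\langle g\rangle$ is the closed subgroup generated by $g$. All $\Lambda_G$-modules are finitely generated left modules.

We use the following standard facts \cite{ABsurvey}. The group $G$ has a torsion-free open normal pro-$p$ subgroup. The ring $\Lambda_G$ is Noetherian; it is local if $G$ is pro-$p$, and of finite global dimension if $G$ has no element of order $p$. It is also flat over $\Lambda_K$ for every subgroup $K$, by \cite[Lemma 4.5]{Bru}.

For $N$ normal in $G$ put $I_N=\ker(\Lambda_G\to\Lambda_{G/N})$. Then $M_N=M/I_NM$, and $H_i(N,M)=\Tor_i^{\Lambda_G}(\Lambda_{G/N},M)$ is a finitely generated $\Lambda_{G/N}$-module.

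\subsection{Akashi series}\label{pairs}

To treat the two theorems together, we call $(G,H)$ a \emph{pair} if $H$ is normal in $G$ and $G/H$ is trivial or isomorphic to $\Zp$. We write $A=\Lambda_{G/H}$, which is $\Zp$ or a power series ring in one variable over $\Zp$. A torsion $A$-module $X$ has a characteristic element
\[ f_X=\prod_{(\pi)}\pi^{\operatorname{length}X_{(\pi)}}, \]
defined up to a unit, where $(\pi)$ runs over the height one primes of $A$. It is multiplicative in exact sequences. If $H=G$ then $f_X=|X|$. If $H\neq G$ then $f_X=1$ for finite $X$.

\begin{defn} A $\Lambda_G$-module $M$ is \emph{small} if $M_H$ is $A$-torsion. It has \emph{torsion homology} if every $H_i(H,M)$ is $A$-torsion. In the latter case, provided $G$ has no element of order $p$, its \emph{Akashi series} is
\[ \Ak_H(M)=\prod_{i\geqslant0}f_{H_i(H,M)}^{(-1)^i}\in \operatorname{Frac}(A)^\times/A^\times . \]
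\end{defn}

Identifying $\Qp^\times/\Zp^\times$ with $p^{\mathbb Z}$, we have $\Ak_G(M)=\chi(G,M)$. By the long exact sequence, an extension of two modules with torsion homology has torsion homology, and its Akashi series is the product of theirs.

\subsection{Nilpotent groups}\label{group}

\begin{lem}\hfill
\begin{enumerate}
\item If $G$ is finite-by-nilpotent, its elements of finite order form a finite characteristic subgroup $\Delta$, and $G/\Delta$ is torsion-free, nilpotent and pro-$p$.
\item If $(G,H)$ is a pair with $G$ torsion-free nilpotent and $H\neq1$, then $H$ contains a subgroup $Z\cong\Zp$, central in $G$, with $G/Z$ torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
In a nilpotent group, every non-trivial normal subgroup meets the centre non-trivially and the elements of finite order form a subgroup. If the group is torsion-free, so is its quotient by the centre. See \cite[5.2.1, 5.2.7, 5.2.19]{Rob}.

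Part (1) follows because $G$ has a torsion-free open normal pro-$p$ subgroup. In (2), the intersection $C$ of $H$ with the centre of $G$ is isomorphic to $\Zp^r$ with $r\geqslant1$, and $G/C$ is torsion-free. Take for $Z$ a direct factor of $C$ of rank one.
\end{proof}

\subsection{Change of group}\label{HS}

\begin{lem} Let $(G,H)$ be a pair and $M$ a $\Lambda_G$-module.
\begin{enumerate}
\item If $\Delta\leqslant H$ is finite and normal in $G$, then the kernel and cokernel of $H_i(H,M)\to H_i(H/\Delta,M_\Delta)$ are killed by a power of $|\Delta|$.
\item Let $Z\leqslant H$ be central in $G$ and isomorphic to $\Zp$, with $G/Z$ torsion-free. If $M_Z$ and $M^Z$ have torsion homology for $(G/Z,H/Z)$, then $M$ has torsion homology and
\[ \Ak_H(M)=\Ak_{H/Z}(M_Z)\,/\,\Ak_{H/Z}(M^Z). \]
\end{enumerate}
\end{lem}

\begin{proof}
Both parts come from the Hochschild--Serre spectral sequence. For (1), $|\Delta|$ kills $H_j(\Delta,M)$ when $j>0$. For (2), the groups $H_j(Z,M)$ are $M_Z,M^Z,0,0,\dots$, so there is a long exact sequence of $A$-modules
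\[ \cdots\to H_{i-1}(H/Z,M^Z)\to H_i(H,M)\to H_i(H/Z,M_Z)\to H_{i-2}(H/Z,M^Z)\to\cdots \]
from which both assertions follow.
\end{proof}

\subsection{Krull dimension}\label{Krull}

The Krull dimension $\Kr$ is defined recursively. We put $\Kr(0)=-\infty$. For $n\geqslant0$, $\Kr(M)\leqslant n$ means that in every descending chain of submodules of $M$ all but finitely many factors have Krull dimension less than $n$. Thus $\Kr(M)\leqslant0$ means that $M$ is Artinian. Krull dimension depends only on the lattice of submodules, and does not increase on passing to a quotient.

The canonical dimension of a non-zero $\Lambda_G$-module is
\[ d_G(M)=\dim G+1-\min\{j:\Ext^j_{\Lambda_G}(M,\Lambda_G)\neq0\}, \]
and $d_G(0)=-\infty$. One calls $M$ \emph{pseudo-null} if $d_G(M)\leqslant\dim G-1$.

For every $G$, the ring $\Lambda_G$ is Auslander--Gorenstein of injective dimension $\dim G+1$ \cite[\S5]{ABsurvey}, so $d_G$ is exact and finitely partitive \cite[4.5]{Lev}. We need only this consequence: if $M\neq0$ then $d_G(M)\geqslant0$, and all but finitely many factors of a descending chain in $M$ have canonical dimension less than $d_G(M)$.

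\begin{lem} Let $M$ be a $\Lambda_G$-module.
\begin{enumerate}
\item $\Kr(M)\leqslant d_G(M)$.
\item If $x\in\Lambda_G$ is central and acts injectively on $M$, then $\Kr(M/xM)\leqslant\Kr(M)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the preceding sentence by induction on $d_G(M)$. For (2), every factor of the chain $M\supseteq xM\supseteq x^2M\supseteq\cdots$ is isomorphic to $M/xM$.
\end{proof}

\section{When the coinvariants control the higher homology}

\subsection{Finite-by-nilpotent groups}\label{induction}

\begin{thm} Let $(G,H)$ be a pair with $G$ finite-by-nilpotent, and let $M$ be small. Then $M$ has torsion homology. If moreover $G$ has no element of order $p$, then $M_H$ has a quotient $X$ such that
\[ \Ak_H(M)=f_X\qquad\text{and}\qquad \Kr(X)\leqslant\Kr(M)-\dim H. \]
\end{thm}

\begin{proof}
The subgroup $\Delta$ of Lemma \ref{group}(1) lies in $H$, and $|\Delta|$ is a unit in $\Zp$ when $G$ has no element of order $p$. By Lemma \ref{HS}(1) we may replace $G,H,M$ by their quotients $G/\Delta,H/\Delta,M_\Delta$. So assume that $G$ is torsion-free nilpotent, and argue by induction on $\dim H$. If $H=1$, take $X=M$.

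Otherwise choose $Z=\langle z\rangle$ as in Lemma \ref{group}(2), and put
\[ x=z-1,\qquad M_k=x^kM/x^{k+1}M\quad(k\geqslant0). \]
Since $x$ is central, $M_k$ is a $\Lambda_{G/Z}$-module and a quotient of $M$. Hence it is small, and by induction it has torsion homology for $(G/Z,H/Z)$.

As $M$ is Noetherian, there is an $n$ such that $x^n$ and $x^{n+1}$ have the same kernel on $M$. Then $x$ is injective on $x^nM$. The module $M$ has a filtration with factors $M_0,\dots,M_{n-1}$ and $x^nM$, and
\[ (M_k)_Z=(M_k)^Z=M_k,\qquad (x^nM)_Z=M_n,\qquad (x^nM)^Z=0. \]
By Lemma \ref{HS}(2) all these factors have torsion homology for $(G,H)$, with $\Ak_H(M_k)=1$ and $\Ak_H(x^nM)=\Ak_{H/Z}(M_n)$. So $M$ has torsion homology and
\[ \Ak_H(M)=\Ak_{H/Z}(M_n). \]
Finally $\Kr(M_n)\leqslant\Kr(M)-1$, by Lemma \ref{Krull}(2) applied to $x^nM$. The module $X$ that the induction hypothesis provides for $M_n$ therefore serves for $M$.
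\end{proof}

\subsection{The converse}\label{converse}

\begin{thm} Let $(G,H)$ be a pair such that $H_1(H,M)$ is $A$-torsion for every small $M$. Then $H$ is finite-by-nilpotent.
\end{thm}

\begin{proof}
For a $\Lambda_H$-module $M$, flatness gives
\[ H_i(H,\Lambda_G\otimes_{\Lambda_H}M)\cong\Tor_i^{\Lambda_H}(A,M)\cong A\otimes_{\Zp}H_i(H,M), \]
which is $A$-torsion exactly when $H_i(H,M)$ is finite. So the pair $(H,H)$ inherits the hypothesis, and we may assume that $G=H$. For $L\subseteq M$ the sequence $H_1(G,M/L)\to L_G\to M_G$ is exact, whence
\begin{equation}\tag{$*$}
\text{every submodule of a small module is small.}
\end{equation}

Let $N$ be a term of least dimension in the closed lower central series of $G$. Then $G/N$ is nilpotent and $N/\overline{[N,G]}$ is finite. We shall show that $N$ is finite. Let $V=H_1(N,\Zp)$ be the maximal abelian pro-$p$ quotient of $N$, with $G$ acting by conjugation. It is finitely generated over $\Zp$, and it is small because $V_G$ is a quotient of $N/\overline{[N,G]}$.

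We first show that $V$ is finite. Let $V'$ be $V$ modulo its $\Zp$-torsion, and let $W=\Hom(V,\Zp)$ be the dual lattice. By $(*)$ the invariants $(V')^G$ are finite, hence zero. Since $\Hom(W_G,\Zp)=(V')^G$, the module $W$ is small. As $N$ acts trivially on $W$, the five-term exact sequence contains
\[ H_2(G/N,W)\to (V\otimes_{\Zp}W)_G\to H_1(G,W). \]
The left term is finite by Theorem \ref{induction} and the right term is finite by hypothesis. So the evaluation map $V\otimes_{\Zp}W\to\Zp$, which factors through the middle term, is zero. This means that $V$ is finite.

Now take homology in $0\to I_N\to\Lambda_G\to\Lambda_{G/N}\to0$. With Shapiro's lemma this gives
\[ (I_N)_G\cong H_1(G,\Lambda_{G/N})\cong V, \]
so $I_N$ is small. If $N$ were infinite it would contain a subgroup $\langle g\rangle\cong\Zp$. Since $\Lambda_G$ is flat over the domain $\Lambda_{\langle g\rangle}$, right multiplication by $g-1$ would embed $\Lambda_G$ in $I_N$. This contradicts $(*)$, because $(\Lambda_G)_G=\Zp$ is infinite.
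\end{proof}

Taking $H=G$ in Theorems \ref{induction} and \ref{converse} proves Theorem A(1).

\section{Pseudo-null modules}

\subsection{Triviality of the Euler characteristic and the Akashi series}

The following statement is Theorem A(2) when $H=G$ and Theorem B(2) otherwise.

\begin{thm} Let $(G,H)$ be a pair, where $G$ is finite-by-nilpotent and has no element of order $p$. If $M$ is small and pseudo-null then $\Ak_H(M)=1$.
\end{thm}

\begin{proof}
By Lemma \ref{Krull}(1), $\Kr(M)\leqslant\dim G-1$. So the module $X$ of Theorem \ref{induction} has $\Kr(X)\leqslant\dim(G/H)-1$. If $H=G$ then $X=0$. If $G/H\cong\Zp$ then $X$ has finite length, so it is finite. In both cases $f_X=1$.
\end{proof}

\begin{rmk} For these groups Theorem \ref{induction} also gives information about small modules that are not pseudo-null: $\Ak_H(M)$ lies in $A$ and divides $f_{M_H}$. In particular $\chi(G,M)$, when defined, is an integer dividing $|H_0(G,M)|$.
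\end{rmk}

\section{Akashi series when only $H$ is finite-by-nilpotent}\label{last}

In this section $G=H\rtimes\Gamma$ with $\Gamma\cong\Zp$, and we write $\Lambda=\Lambda_G$ and $I=I_H$. If $h_1,\dots,h_s$ generate $H$ topologically, then the elements $h_j-1$ generate $I$ both as a left ideal and as a right ideal. Since $H$ may meet the centre of $G$ trivially, we use powers of $I$ in place of powers of $x$.

\subsection{An Artin--Rees lemma}\label{AR}

\begin{lem} Suppose that $H$ is nilpotent and pro-$p$. If $L\subseteq M$ are $\Lambda$-modules, then $L\cap I^nM\subseteq IL$ for some $n$.
\end{lem}

\begin{proof}
Let $R=\bigoplus_{m\geqslant0}I^m/I^{m+1}$. We first show that $R/pR$ is left Noetherian. It is generated by $\Fp[[\Gamma]]$ in degree $0$ and the classes $y_h$ of the elements $h-1$, $h\in H$, in degree $1$. The map $h\mapsto y_h$ is a continuous homomorphism, so it factors through the finite Frattini quotient of $H$. Some open subgroup $\Gamma_0$ of $\Gamma$ acts trivially on this quotient, and then $B=\Fp[[\Gamma_0]]$ is central in $R/pR$.

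If $u,v\in H$ and $u-1\in I^k$, then
\[ uvu^{-1}v^{-1}-1\equiv(u-1)(v-1)-(v-1)(u-1)\pmod{I^{k+2}}. \]
As $H$ is nilpotent, all sufficiently long Lie brackets of the finitely many $y_h$ therefore vanish. So the $y_h$ generate a finite-dimensional Lie algebra $\mathfrak l$ over $\Fp$. The subring $S$ generated by $B$ and $\mathfrak l$ is a quotient of $B\otimes_{\Fp}U(\mathfrak l)$, and so is Noetherian. It is normalised by $\Gamma$, so $R/pR=\sum S\gamma$, where $\gamma$ runs over representatives of $\Gamma/\Gamma_0$. Hence $R/pR$ is left Noetherian.

Next let $E=\bigoplus_m I^mM/I^{m+1}M$, a finitely generated graded $R$-module. Let $F$ be the graded submodule in which $F_m$ is the image of $L\cap I^mM$. We claim that $F$ is finitely generated. The module $\bigoplus_k p^kE/p^{k+1}E$ is finitely generated over the left Noetherian ring $(R/pR)[Y]$, with $Y$ acting as $p$. So its submodule $\bigoplus_k(F\cap p^kE)/(F\cap p^{k+1}E)$ is generated by the classes of finitely many homogeneous elements of $F$. If $F'$ is the $R$-submodule generated by those elements, successive approximation gives $F\subseteq F'+p^kE$ for all $k$. Each $E_m/F'_m$ is a finitely generated $A$-module, hence $p$-adically separated. Thus $F=F'$.

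Choose $n$ greater than the degrees of these generators. For $m\geqslant n$ we have $F_m=R_1F_{m-1}$, so
\[ L\cap I^mM\subseteq IL+(L\cap I^{m+1}M). \]
Hence $L\cap I^nM\subseteq IL+I^mM$ for all $m$. Since $G$ is pro-$p$, the profinite module $M/IL$ is $I$-adically separated, and the lemma follows.
\end{proof}

\subsection{Modules with torsion homology}

We finish by proving Theorem B(1) in the longer form given in \cite[\S3.3]{Wad}. The argument for (2)$\Rightarrow$(3) is the one used there.

\begin{thm} The following are equivalent:
\begin{enumerate}
\item $H$ is finite-by-nilpotent;
\item $T=\Lambda\setminus I$ is an Ore set;
\item every small $\Lambda$-module has torsion homology.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). We show first that a submodule $L$ of a small module $M$ is small. Let $\Delta$ be the torsion subgroup of $H$. The kernel of $L_\Delta\to M_\Delta$ is killed by $|\Delta|$, so by Lemma \ref{group}(1) we may assume for this purpose that $H$ is nilpotent and pro-$p$.

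A finitely generated $A$-module $X$ is torsion exactly when its $\Zp$-rank $\dim_{\Qp}(\Qp\otimes_{\Zp}X)$ is finite. Now $I^kM/I^{k+1}M$ is the sum of the images of $M/IM$ under finitely many $\Zp$-linear maps, namely the $k$-fold products of the $h_j-1$. So $M/I^nM$ has finite $\Zp$-rank for every $n$. By Lemma \ref{AR}, $L/IL$ is a subquotient of some $M/I^nM$. Hence $L$ is small.

If $t\in T$ and $r\in\Lambda$, then $\Lambda/\Lambda t$ is small, and so is the submodule generated by the class of $r$. The annihilator of that class is therefore not contained in $I$; in other words, $Tr\cap\Lambda t\neq\emptyset$. This is the left Ore condition. The anti-automorphism $g\mapsto g^{-1}$ gives the right one.

(2)$\Rightarrow$(3). The localisation $\Lambda_T$ is flat over $\Lambda$, and it is local with residue field $Q=\operatorname{Frac}(A)$. If $M$ is small then $M_T=0$ by Nakayama's lemma. Hence
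\[ Q\otimes_AH_i(H,M)\cong\Tor_i^{\Lambda}(Q,M)\cong\Tor_i^{\Lambda_T}(Q,M_T)=0\quad\text{for all }i. \]

(3)$\Rightarrow$(1). This follows from Theorem \ref{converse}.
\end{proof}

\end{document}
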